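# Normal-Form Correlation in Markov Games with Many Players

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anagnostides, Daskalakis, Farina, Golowich, Sandholm and Zhang showed that an $\epsilon$-normal-form correlated equilibrium (NFCE) of a Markov game with $n$ players, $S$ states, horizon $H$ and $A$ actions can be computed in time $S(AH/\epsilon)^{O(n)}$. They asked what is possible when $n$ is part of the input. We give a polynomial-time approximation scheme for succinct Markov games with any number of players. If every player has at least two actions at every state, we compute an $O(\log n/n)$-NFCE in polynomial time. This replaces the exponent $O(n)$ by $O(\min\{n,\epsilon^{-1}\log(2/\epsilon)\})$, for all horizons. With arbitrary action sets, we obtain an approximation scheme for every fixed horizon.

Our mediator gives up the incentives of a few randomly chosen players and uses their actions as a public source of randomness. The recommended policies therefore depend on the history, and we show that this is necessary. For every $c>0$, sampling from an $n^{-c}$-NFCE supported on Markov policies is PPAD-hard, however the recommendations are correlated across states.

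## 1 Introduction

A correlated equilibrium [Aumann, 1974] can be computed efficiently in succinct many-player games, provided each player has polynomially many strategies [Papadimitriou and Roughgarden, 2008]. Markov games violate this proviso, since a strategy is an entire policy. In a *normal-form correlated equilibrium* (NFCE), a mediator hands each player her whole policy before play begins. She can then use what it says about later states to decide whether to obey at earlier ones.

Anagnostides et al. [2026a] gave an algorithm for this problem that is fully polynomial when the number of players is fixed. They also proved PPAD-hardness for many players when recommendations are independent across states, and asked whether correlation across states avoids the hardness. We study the following question.

> *Can NFCEs of Markov games be approximated efficiently when the number of players is unbounded?*

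### 1.1 Our results

We consider succinct games, in which expectations under product distributions are efficiently computable. Let $N$ bound the description length of the game and each of $n,S,A,H$.

**Main Theorem 1.** *Consider a succinct Markov game, and let $\epsilon\in(0,1)$.*

*(i) If every player has at least two actions at every state, a $\frac{2\log_2 n+12}{n}$-NFCE can be computed in time $\mathrm{poly}(N)$. Consequently, an $\epsilon$-NFCE can be computed in time*
$$
(AH/\epsilon)^{O(\min\{n,\ \epsilon^{-1}\log(2/\epsilon)\})}\,\mathrm{poly}(N).
$$

*(ii) With arbitrary action sets, an $\epsilon$-NFCE can be computed in time $(N/\epsilon)^{O(H^3\epsilon^{-1}\log(2H/\epsilon))}$.*

To our knowledge, no polynomial-time approximation scheme (PTAS) was known for succinct many-player Markov games, even with $H=2$. Our recommended policies are automata that read the other players' actions. The second result shows that this cannot be avoided in part (i).

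**Main Theorem 2.** *For every $c>0$, sampling from an $n^{-c}$-NFCE supported on Markov policies is PPAD-hard under randomized reductions. This holds for succinct games with $H=2$, three states, and two actions per player at each state.*

The earlier many-player lower bound required independence across states and precision $\Theta(1/n)$. Main Theorem 2 allows arbitrary correlation and any efficiently samplable representation. Thus, at precision $n^{-1/2}$, the problem is hard with Markov recommendations and easy with history-dependent ones.

These results fall short of a *fully* polynomial scheme for all $n$, which we neither obtain nor rule out. Proposition 6.3 shows that the known method of proving hardness cannot rule it out. Also, our algorithms guarantee the standard ex-ante approximation, whereas the earlier algorithm also guarantees the stronger conditional one.

### 1.2 Technical overview

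**The obstacle.** Suppose we run backward induction with arbitrary stage correlated equilibria. A player's recommendation at a future state may tell her that this state is worse for her than average, and she may steer away from it. Anagnostides et al. remove this information by making her conditional value constant. Doing so for everyone requires a search over $n$ values.

**Referees.** We average the information away instead. We choose $m=O(\log n)$ players, called *referees*, and have them play random bits. The mediator draws many independent recommendations for each state, and the referees' past bits select the one to be used. A player knows her part of every draw, but not which draw will be selected. Her conditional value is therefore close to the mean. Referees have no reason to obey, but each player is a referee with probability only $m/n$.

**Long horizons.** Small advantages could accumulate over the $H$ stages. We prevent this by letting a player profit only once. The referees know all recommendations, so they detect a deviation and announce it with a secret codeword. The others then switch to recommendations that the deviator has never seen. What remains is an optimal stopping problem, which we control by a fourth-moment bound.

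**Arbitrary action sets.** Referees cannot broadcast at a state where they have only one action. We then choose referees locally at states where many players move. For the few players who move at the remaining states, we enforce constant conditional values.

**Hardness.** Before playing a hard stage game, each player publicly reports whether her conditional value is positive. Markov recommendations cannot react to the reports, but deviations can. This forces the reports to encode a solution of Pure-Circuit.

## 2 Further related work

**Beyond normal-form games.** The swap-regret algorithms of Dagan et al. [2024] and Peng and Rubinstein [2024] give a PTAS for NFCE in explicit game trees. The tree of a succinct Markov game has size exponential in both $n$ and $H$. Anagnostides et al. [2026b] prove PPAD-hardness of correlated equilibria in concave and polytope games under prescribed support bounds. Cheval et al. [2026] place exact NFCE for extensive-form games in PPAD, and prove hardness under a quadratic support bound. Main Theorem 2 restricts the policies but not the size of the support.

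**Sources of our techniques.** Independent sampling across states, and the use of constant-expectation equilibria [Sorin, 1998] in backward induction, come from Anagnostides et al. [2026a]. Letting players stand in for a mediator is a classical idea [Forges, 1990; Bárány, 1992]. So is using a correlation device to detect and punish deviations in stochastic games [Solan and Vieille, 2002]. Proposition 5.1 adapts the deterministic calibration method of Kakade and Foster [2008]. Foster, Golowich and Kakade [2023] used history-dependent deviations to prove hardness of sparse coarse correlated equilibria. Our threshold gadgets are modeled on those of Deligkas et al. [2024], and Proposition 6.3 builds on the duality argument of Hart and Schmeidler [1989].

## 3 Preliminaries

### 3.1 Normal-form games

Let payoffs $U_i$ lie in $[0,1]$. The *gain* of player $i$ under a distribution over profiles is
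$$\max_\phi\ \mathbb E[U_i(\phi(a_i),a_{-i})-U_i(a)],$$
where $\phi$ ranges over maps from her actions to her actions. An $\eta$-*correlated equilibrium* ($\eta$-CE) is a distribution under which every gain is at most $\eta$. Giving a player additional information can only increase her gain.

A game is *succinct* if expected payoffs under product distributions are computable in polynomial time. In such a game, swap-regret minimization computes an $\eta$-CE, as a mixture of product distributions, in time polynomial in the description, $n$, $A$ and $1/\eta$ [Blum and Mansour, 2007].

### 3.2 Markov games

Play lasts for stages $t=1,\dots,H$, and there are $S$ pairs $(t,s)$ of a stage and a state. At $(t,s)$ the players simultaneously choose among at most $A$ actions each. Under the joint action $a$, player $i$ receives $r_{i,t}(s,a)\in[0,1/H]$, and the next state is drawn from $\mathbb P_t(\cdot\mid s,a)$. States and joint actions are publicly observed. The game is *succinct* if expected rewards and transition probabilities under product distributions are computable in polynomial time.

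A *policy* maps histories to actions, and is *Markov* if it depends only on $(t,s)$. An $\epsilon$-*NFCE* is an $\epsilon$-CE of the normal-form game whose actions are all policies. To *compute* an NFCE means to build a sampler that outputs a policy profile, with each policy given as a finite automaton. Our time bounds cover both building and running the sampler. We round stage distributions to logarithmically many bits in the running time. This keeps bit lengths under control at negligible cost in accuracy, and we omit it from the notation.

**Theorem 3.1** (Anagnostides et al., 2026a). *If rewards and transitions are tabulated with bit complexity $L$, an $\epsilon$-NFCE can be computed in time $S(AH/\epsilon)^{O(n)}\mathrm{poly}(L)$.*

Wherever a player has at least two actions, we name two of them $0$ and $1$. Any other action is read as the bit $0$.

## 4 Backward induction with referees

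The following theorem is the core of Main Theorem 1(i).

**Theorem 4.1.** *Let $Z$ be a set of $m<n$ players who have at least two actions at every state. Suppose $m$ is even and $2^m\ge n^2$, and put $\delta=2^{-m/2}$. In time $\mathrm{poly}(N,2^m)$ one can compute a distribution over policy profiles under which every player outside $Z$ has gain at most $10\delta$.*

We call the players in $Z$ *referees* and the others *regular*. The referees' joint action is a *broadcast* $z\in\{0,1\}^m$. Set
$$
\eta=\frac{\delta}{3H},\qquad B=2^m-n,\qquad q=\min\{j\ge1: B^{j-1}\ge H^2\},\qquad M=S\,2^{mq}\,2^m .
$$
The hypotheses force $n\ge7$, so $B\ge\frac67 2^m$. Moreover $2^{mq}\le B^{2q}\le (BH)^4$, so $M=\mathrm{poly}(N,2^m)$.

### 4.1 The mediator

**Base policy.** Put $V_{i,H+1}=0$. For $t=H,\dots,1$ and each state $s$, define
$$
g_{i,t,s}(a,z)=r_{i,t}(s,a,z)+\sum_{s'}\mathbb P_t(s'\mid s,a,z)\,V_{i,t+1}(s')\in[0,1],
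$$
where $a$ is the regular players' joint action. Compute an $\eta$-CE $\mu_{t,s}$ of the game among the regular players with payoffs $\mathbb E_z\,g_{i,t,s}(a,z)$, for uniform $z$. Let $V_{i,t}(s)$ be player $i$'s expected payoff in this equilibrium. The *base policy* draws $a\sim\mu_{t,s}$ and an independent uniform $z$ at each $(t,s)$.

**Nodes and packets.** A *node* is a tuple $u=(t,s,h,k)$. Here $h$ lists the last $q$ broadcasts, and $k\in\mathbb Z_M$ is a *pointer*. Both are initially zero. For every node, the mediator independently draws a *packet* with three independent parts:

1. a joint action $a^u\sim\mu_{t,s}$;
2. a uniformly random tuple of distinct strings in $\{0,1\}^m$, consisting of a broadcast $z^u$ and one *codeword* $c_j^u$ for each regular player $j$;
3. independent uniform *labels* $\lambda_j^u(a_j)\in\mathbb Z_M$, for each regular $j$ and each of her actions $a_j$.

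If $(a,z)$ is played at $u$ and the next state is $s'$, the next node is $(t+1,s',h',k')$. The list $h'$ appends $z$ to $h$ and drops the oldest entry, and $k'=\sum_j\lambda_j^u(a_j)$.

For each regular $i$, the mediator also draws *table $i$*. It contains one fresh sample of the base policy for every $(t,s)$.

**Information.** Referees are told everything. A regular player $i$ is told, for each node $u$, the *signal*
$$
\omega_u=\bigl(a_i^u,\ \lambda_i^u(a_i^u),\ (c_j^u)_{j\ne i},\ (\lambda_j^u)_{j\ne i}\bigr).
$$
She is also told her own actions in each table $j\neq i$. She is told nothing about table $i$. We call all of this information her *view*.

**Policies.** A regular player $i$ tracks the node and plays $a_i^u$. If the broadcast at $u$ is $c_j^u$ for some $j\ne i$, she follows table $j$ from the next stage on. After histories that contradict her own policy, she plays a default action. Her policy is a function of her view.

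The referees broadcast $z^u$ until some regular player $i$ first departs from $a_i^u$, with ties broken by index. At the next node $u'$ they broadcast $c_i^{u'}$, and afterwards they follow table $i$.

All these policies are automata of size $\mathrm{poly}(N,2^m)$.

### 4.2 The gain of a regular player

Fix a regular player $i$, assume that everyone else obeys, and drop the subscript $i$ from $g$ and $V$. Three facts follow directly from the construction.

- **(O1)** Condition on her view, the play before stage $t$, and the current node. The packets of stages $t$ and later are then independent, and each has its conditional law given its own signal.
- **(O2)** Given $\omega_u$, the strings $z^u$ and $c_i^u$ have the same law. It is uniform on a set of at least $B$ strings. Both strings are independent of $a^u$.
- **(O3)** For $a'\ne a_i^u$, the label $\lambda_i^u(a')$ is uniform and independent of her view and of the rest of the packet.

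For a node $u$ at $(t,s)$, define
$$
G_u(a')=\mathbb E[g_{t,s}(a',a^u_{-i},z^u)\mid\omega_u],\qquad
\xi_u=G_u(a_i^u)-V_t(s),\qquad
\zeta_u=\max_{a'}G_u(a')-V_t(s).
$$
Let $Y(u)$ be her expected payoff from obeying from $u$ onward, given her view. Define $F(u)$ by
$$
Y(u)=V_t(s)+\xi_u+F(u). \tag{1}
$$
Thus $F(u)$ measures what her view reveals about later stages. Let $u_1,\dots,u_H$ be the nodes visited when everyone obeys.

The first lemma says that the signal at a single node creates little incentive to deviate.

**Lemma 4.2.** *For every node, $\mathbb E\xi_u=0$ and $\mathbb E\zeta_u\le\eta+2\delta$. Moreover, $\mathbb E\max_t(\zeta_{u_t}-\xi_{u_t})\le H\eta+2\delta$.*

The second says that foresight is small along the entire path. The bound does not depend on $H$.

**Lemma 4.3.** *$\mathbb E\max_t|F(u_t)|\le4\delta$.*

The third says that a deviation forfeits almost all information about the future.

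**Lemma 4.4.** *There is a function $\Gamma\ge0$ of the view, with $\mathbb E\Gamma\le(H+1)\eta+3\delta$, for which the following holds. If player $i$ first disobeys at a node $u$ at $(t,s)$, her expected payoff from stage $t$ onward, given her view and the past, is at most $V_t(s)+\zeta_u+\Gamma$.*

### 4.3 Main result

*Proof of Theorem 4.1.* Consider any deviation chosen as a function of the view, and couple it with obedient play. Let $\tau$ be the first stage at which it disobeys. The two plays agree before $\tau$. By (1) and Lemma 4.4, the benefit of the deviation is at most
$$
\mathbb E\Bigl[\mathbf 1_{\tau\le H}\bigl(\zeta_{u_\tau}-\xi_{u_\tau}-F(u_\tau)+\Gamma\bigr)\Bigr].
$$
By Lemmas 4.2–4.4, this is at most
$$
(H\eta+2\delta)+4\delta+\bigl((H+1)\eta+3\delta\bigr)\le10\delta.\qquad\square
$$

*Proof of Main Theorem 1(i).* We may assume $2\log_2n+12<n$, since otherwise the first claim is vacuous. Put $m=2\lceil\log_2n\rceil<n$. Choose $Z$ uniformly among the $n$ cyclic intervals of $m$ players, and apply Theorem 4.1.

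A given player is a referee with probability $m/n$, and then gains at most $1$. Otherwise she gains at most $10/n$, even if she is told $Z$. Her gain is therefore at most $(m+10)/n\le(2\log_2n+12)/n$.

If $\epsilon$ is below this bound, then $n=O(\epsilon^{-1}\log(2/\epsilon))$. In that case we tabulate the game and apply Theorem 3.1. $\square$

## 5 Arbitrary action sets

We now allow players to have a single action at some states. We need constant conditional values for a few designated players, at a cost exponential only in their number.

**Proposition 5.1.** *Given a succinct normal-form game, a set $P$ of players, and $\eta\in(0,1)$, one can compute in time $(nA/\eta)^{O(|P|+1)}\mathrm{poly}(N)$ an $\eta$-CE that is a mixture of product distributions and satisfies*
$$
\mathbb E\,\bigl|\mathbb E[U_i\mid a_i]-\mathbb E\,U_i\bigr|\le\eta\qquad\text{for all } i\in P.
$$

In this section we use new parameters:
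$$
\gamma=\frac{\epsilon}{5H^2},\qquad \eta=\frac\gamma H,\qquad J=\lceil1/\gamma\rceil,\qquad m=\lceil 1+2\log_2(1/\gamma)\rceil,\qquad M=\lceil S2^m/\gamma^2\rceil .
$$

**Contexts.** A *context* is a sequence $c=(s_1,\dots,s_t)$ of states. A player is *active* at $c$ if she has at least two actions at $(t,s_t)$. We define a set $P(c)$ of *protected* players recursively. Let $P^-$ be the protected set of the parent context, which is empty when $t=1$.

- If fewer than $Jm$ active players lie outside $P^-$, then $c$ is *small*. We let $P(c)$ consist of $P^-$ and all active players. The broadcast at $c$ is defined to be zero.
- Otherwise $c$ is *large*. We let $P(c)=P^-$ and fix $J$ disjoint groups of $m$ active players outside $P^-$. One uniformly random group is *overridden*: its members play independent uniform bits instead of their intended actions. The broadcast is the XOR of the $J$ strings played by the groups.

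In both cases $|P(c)|\le HJm$.

**The mediator.** Run backward induction over contexts. Let $g_c$ be the current reward plus the expected value $V$ of the next context. Apply Proposition 5.1, with the set $P(c)$, to the game on intended actions whose payoffs are $g_c$ averaged over the override. This gives a distribution $\mu_c$ and values $V(c)$.

A *node* now consists of a context together with all earlier broadcasts and pointers, so the nodes form a forest. Independently for each node $u$, the mediator draws intended actions from $\mu_c$ and an override. These determine the recommended profile $a^u$. It also draws labels $\lambda_j^u$ for all players, which update the pointer as before.

Player $i$'s signal at $u$ contains her intended action, whether she is overridden, $a_i^u$, $\lambda_i^u(a_i^u)$, and the other players' labels. Her policy tracks the node and plays $a_i^u$, with a default action after her own deviations. There are no codewords or tables.

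Fix $i$, and define $G_u,\xi_u,\zeta_u,Y,F$ as in Section 4.2, using $g_c$ and $V(c)$. Facts (O1) and (O3) still hold.

**Lemma 5.2.** *At every node where $i$ is active, $\mathbb E[\zeta_u-\xi_u]\le2\gamma$ and $\mathbb E|F(u)|\le2\gamma$.*

*Proof of Main Theorem 1(ii).* Let $X(u)$ be player $i$'s optimal expected payoff from $u$ onward, given her view, if she is always told the current node. Let $e_t$ be the maximum of $\mathbb E[X(u)-Y(u)]$ over nodes at stages $t$ and later, with $e_{H+1}=0$. Her gain is at most $e_1$.

The children of $u$ are indexed by a state $s'$, a broadcast $z$ and a pointer $k$. Put
$$
\Gamma_u=\max_{s',z}\Bigl|\frac1M\sum_k\bigl(X(u,s',z,k)-\mathbb EX(u,s',z,k)\bigr)\Bigr|,
$$
and $\Gamma_u=0$ at stage $H$. Distinct children have independent subtrees, so $\mathbb E\Gamma_u\le\sqrt{S2^m/M}\le\gamma$. Also, $\mathbb EY(u)=V(c)$ at every node $u$ with context $c$.

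Start from a node at stage $t$, and suppose that her optimal policy first disobeys at a node $w$ with context $c$. She is active at $w$. By (O3) the next pointer is uniform, so her continuation payoff is at most $V(c)+\zeta_w+e_{t+1}+\Gamma_w$. This exceeds $Y(w)$ by at most
$$
e_{t+1}+(\zeta_w-\xi_w)+|F(w)|+\Gamma_w .
$$
The last three terms are nonnegative, so we may bound them by their sum over all nodes of the obedient path where she is active. Reaching a node is independent of the packets in its subtree. Lemma 5.2 thus gives $e_t\le e_{t+1}+5H\gamma$, and so $e_1\le5H^2\gamma=\epsilon$.

There are at most $H(S2^mM)^H$ nodes. Each call to Proposition 5.1 has $|P|\le HJm=O(H^3\epsilon^{-1}\log(2H/\epsilon))$. This gives the stated running time. $\square$

## 6 Hardness results

### 6.1 Markov recommendations

An instance of Pure-Circuit has a set of vertices, each of which is the output of exactly one gate. A solution assigns each vertex $v$ a value $X_v\in\{0,1,\bot\}$ subject to the following rules.

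- **NOR**, with inputs $u,v$ and output $w$: if both inputs are $0$, then $X_w=1$. If either input is $1$, then $X_w=0$.
- **PURIFY**, with input $u$ and outputs $v,w$: at least one output is in $\{0,1\}$. If $X_u\in\{0,1\}$, then $X_v=X_w=X_u$.

**Theorem 6.1** (Deligkas et al., 2024). *Pure-Circuit is PPAD-complete.*

For each vertex $v$ we create three players $v,v',v''$. Let $n_0$ be the total number of players. Each player $i$ has an affine function $d_i$ of the other players' bits, with values in $[-1,1]$:
$$
\begin{aligned}
&d_{v'}=\tfrac9{10}-a_v,\qquad d_{v''}=\tfrac9{10}-a_{v'} &&\text{for every vertex } v,\\
&d_w=\tfrac13-\tfrac23(a_{u''}+a_{v''}) &&\text{for a NOR gate},\\
&d_v=a_{u''}-\tfrac14,\qquad d_w=a_{u''}-\tfrac34 &&\text{for a PURIFY gate}.
\end{aligned}
$$
Set $\gamma=1/400$, $\delta=\gamma/(6n_0)$ and $\epsilon=\delta^2/(40n_0)$.

At stage 1, each player chooses a *report* $b_i\in\{0,1\}$ and receives $\delta(1-b_i)/(8n_0)$. With probability $p(b)=\frac12+\frac1{2n_0}\sum_ib_i$, the game moves to a state where each player chooses $a_i\in\{0,1\}$ and receives $(1+a_id_i(a))/4$. Otherwise it moves to a state where everyone receives $1/4$, whichever of two actions she takes. The game is succinct. Under Markov policies, four times player $i$'s payoff equals a constant plus
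$$
p(b)\,a_id_i(a)-\frac{\delta}{2n_0}\,b_i. \tag{2}
$$

Fix an $\epsilon$-NFCE supported on Markov policies. Given the report vector $b$, let $x_i=\mathbb E[a_i\mid b]$ and $D_i=\mathbb E[d_i(a)\mid b]=d_i(x)$.

**Lemma 6.2.** *With probability at least $2/3$ over $b$, the following hold for every player $i$.*

1. *If $b_i=1$, then $x_i\ge1-\gamma$.*
2. *If $D_i>2\gamma$, then $b_i=1$.*
3. *If $D_i\le-1/5$, then $x_i\le4/5+\gamma$.*
4. *If $d_i=9/10-a_j$ and $b_j=1$, then $x_i\le1/20$.*

*Proof of Main Theorem 2.* Draw one policy profile and read off the reports $b$. Set $X_v=1$ if $b_v=1$. Set $X_v=0$ if $b_v=0$ and $b_{v'}=1$. Otherwise set $X_v=\bot$. We show that $X$ is a solution whenever the conclusions of Lemma 6.2 hold.

*Pure values are copied to $v''$.* If $X_v=1$, then $x_{v'}\le1/20$ by item 4. Hence $D_{v''}>2\gamma$, and $x_{v''}\ge1-\gamma$ by items 2 and 1. If $X_v=0$, then $x_{v''}\le1/20$ by item 4. In both cases $|x_{v''}-X_v|\le1/20$.

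*A large $|D_v|$ determines $X_v$.* If $D_v\ge1/5$, then $X_v=1$ by item 2. If $D_v\le-1/5$, then $x_v\le4/5+\gamma$ by item 3, so $b_v=0$ by item 1. In that case $D_{v'}\ge1/10-\gamma>2\gamma$, so $b_{v'}=1$ and $X_v=0$.

*The gates are satisfied.* At a NOR gate, two zero inputs give $D_w\ge4/15$, and an input equal to one gives $D_w\le-3/10$. At a PURIFY gate, input $0$ gives $D_v,D_w\le-1/5$, and input $1$ gives $D_v,D_w\ge1/5$. For any input, either $x_{u''}\ge1/2$ and $D_v\ge1/4$, or else $D_w\le-1/4$.

This proves hardness at $\epsilon=\Theta(n_0^{-3})$. Finally, add polynomially many players who have two actions, zero rewards and no influence, until $n^{-c}\le\epsilon$. Deleting them from an $n^{-c}$-NFCE leaves an $\epsilon$-NFCE of the game above. $\square$

### 6.2 History-dependent recommendations

Both our reduction and that of Anagnostides et al. [2026a] force the second-stage play to be more special than an arbitrary correlated equilibrium. No game can force this once recommendations may depend on the history.

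**Proposition 6.3.** *Consider a Markov game with a fixed initial state. For each first-stage joint action $b$, let $\rho_b$ be any exact NFCE of the continuation game that follows $b$. Then the game has an exact NFCE in which, conditional on any $b$ that is played with positive probability, the continuation policies have law $\rho_b$.*

This is only an existence statement. Its proof uses a linear program of at least exponential size.

## 7 Conclusion

A logarithmic number of referees makes backward induction approximately sound for all the other players. This gives a PTAS for NFCE with any number of players, and reaches precision $O(\log n/n)$ in polynomial time. Markov recommendations cannot achieve that precision unless PPAD has efficient randomized algorithms.

Two questions remain. The first is whether there is a fully polynomial scheme for all $n$. Our analysis loses $\Omega(1/n)$ as soon as it gives up one player, while Proposition 6.3 shows that a lower bound needs a different kind of reduction. The second is whether the horizon can be removed from the exponent when players may have a single action at some states.

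## A Omitted proofs

### A.1 Proofs from Section 4

*Proof of Lemma 4.2.* Unconditionally, $(a^u,z^u)$ is a sample of the base policy, so $\mathbb E\xi_u=0$. For an independent uniform $z$, put
$$
\Delta_u=\max_{a'}\mathbb E\bigl[g_{t,s}(a',a^u_{-i},z)-g_{t,s}(a^u,z)\mid a_i^u\bigr]\ge0 .
$$
Since $\mu_{t,s}$ is an $\eta$-CE, $\mathbb E\Delta_u\le\eta$. By (O2), the conditional law of $z^u$ is within total variation distance $n2^{-m}\le\delta$ of uniform. Hence $\zeta_u-\xi_u\le\Delta_u+2\delta$, which gives the bound on $\mathbb E\zeta_u$.

The node $u_t$ is independent of the packets of stage $t$. Therefore $\mathbb E\max_t\Delta_{u_t}\le\sum_t\mathbb E\Delta_{u_t}\le H\eta$. $\square$

*Proof of Lemma 4.3.* Let $d(w\mid u)$ be the probability, given the view, that obedient play from $u$ reaches the node $w$. Unrolling the recursion for $Y$ gives, for $u$ at stage $t$,
$$
F(u)=\sum_{\ell=1}^{H-t}F_\ell(u),\qquad F_\ell(u)=\sum_{w\text{ at stage }t+\ell}d(w\mid u)\,\xi_w .
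$$
A node at stage $t+\ell$ records the last $\min(\ell,q)$ broadcasts made since $u$. By (O1) and (O2),
$$
d(w\mid u)\le\kappa_\ell:=B^{-\min(\ell,q)} .
$$

Write $\sigma_w^2=\mathbb E\xi_w^2$. Unconditionally, obedient play has the law of the base policy. The variable $\xi_{u_t}$ is the conditional expectation, given the current node and its signal, of the martingale increment $r_t+V_{t+1}(s_{t+1})-V_t(s_t)$. These increments are orthogonal, and the total reward lies in $[0,1]$. Hence
$$
\sum_t\mathbb E\,\sigma^2_{u_t}\le\tfrac14. \tag{3}
$$

Fix $t$ and $\ell$. Condition on $u_t$ and on all packets of stages before $t+\ell$. This fixes the weights $d_w=d(w\mid u_t)$. The variables $\xi_w$ at stage $t+\ell$ remain independent, centered and bounded by $1$ in absolute value. The conditional fourth moment of $F_\ell(u_t)$ is therefore at most
$$
3\Bigl(\sum_wd_w^2\sigma_w^2\Bigr)^2+\sum_wd_w^4\sigma_w^2\le4\kappa_\ell^2\sum_wd_w\sigma_w^2 ,
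$$
where we used $\sum_wd_w\sigma_w^2\le1$. The expectation of the last sum is $\mathbb E\sigma^2_{u_{t+\ell}}$. Summing over $t$ and applying (3) gives $\mathbb E\sum_tF_\ell(u_t)^4\le\kappa_\ell^2$. By Jensen's inequality, $\mathbb E\max_t|F_\ell(u_t)|\le\sqrt{\kappa_\ell}$. Finally,
$$
\sum_{\ell\le H}\sqrt{\kappa_\ell}\le\sum_{\ell\ge1}B^{-\ell/2}+HB^{-q/2}\le\frac3{\sqrt B}\le4\delta.\qquad\square
$$

*Proof of Lemma 4.4.* Player $i$ knows nothing about table $i$, and its entries are independent. Against it she faces a Markov decision process in which the others play the base policy. Each $\mu_{t,s}$ is an $\eta$-CE. By backward induction, her optimal value from any $(t,s)$ is thus at most $V_t(s)+H\eta$.

Suppose she first disobeys at $u$ by playing $a'$, and play moves to $u'=(t+1,s',h',k')$. There the other regular players play $a^{u'}_{-i}$ and the referees broadcast $c_i^{u'}$. Table $i$ is used afterwards. By (O2), this codeword has the same conditional law as $z^{u'}$. So even if she is told $u'$, her expected payoff from $u'$ onward is at most
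$$
V_{t+1}(s')+\zeta_{u'}+H\eta .
$$

By (O3), $k'$ is uniform and independent of her view, the past, the other players' actions at $u$, and $s'$. We may therefore replace $\zeta_{u'}$ by the average $\bar\zeta_{t+1,s',h'}$ of $\zeta$ over all $M$ pointers. Put
$$
\Gamma=H\eta+\eta+2\delta+\max_{t,s,h}\bigl|\bar\zeta_{t,s,h}-\mathbb E\bar\zeta_{t,s,h}\bigr| .
$$
By Lemma 4.2, her expected payoff from $u$ onward is at most $G_u(a')+\Gamma\le V_t(s)+\zeta_u+\Gamma$. This also holds for $t=H$, where there is no continuation.

Each $\bar\zeta$ averages $M$ independent variables in $[-1,1]$, so its variance is at most $1/M$. There are at most $S2^{mq}$ such averages. The maximum in the definition of $\Gamma$ thus has expectation at most $\sqrt{S2^{mq}/M}=\delta$. $\square$

### A.2 Proofs from Section 5

*Proof of Proposition 5.1.* Let $\delta=1/\lceil12n/\eta\rceil$, and let $\mathcal G$ be the grid of mesh $\delta$ in $[0,1]^P$. Let $(h_v)_{v\in\mathcal G}$ be its multilinear interpolation weights. They are nonnegative, sum to one, and satisfy $h_v(y)=0$ unless $\|y-v\|_\infty\le\delta$. We extend vectors in $[0,1]^P$ by zeros outside $P$.

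A *test* $T$ assigns each player a matrix $T_i=Q_i-\mathbf I+\mathrm{diag}(\psi_i)$ indexed by her actions. Here $Q_i$ is row-stochastic, the entries of $\psi_i$ lie in $[-1,1]$, and $\psi_i=0$ for $i\notin P$. For a product distribution $x$, define
$$
\Phi(x,v,T)=\sum_i\sum_a(x_iT_i)(a)\,\bigl(U_i(a,x_{-i})-v_i\bigr).
$$
If $\mu$ is a mixture of product distributions, maximizing over $Q$ and $\psi$ separately gives
$$
\max_T\ \mathbb E_{x\sim\mu}\Phi(x,v,T)=\sum_i\mathrm{gain}_i(\mu)+\sum_{i\in P}\mathbb E\bigl|\mathbb E[U_i\mid a_i]-v_i\bigr|. \tag{4}
$$

We claim that, given tests $(T^v)_{v\in\mathcal G}$, we can find $y$ and $x$ with
$$
\sum_vh_v(y)\,\Phi(x,v,T^v)\le5n\delta. \tag{5}
$$
Let $T_i(y)=\sum_vh_v(y)T_i^v$. Let $x_i(y)$ be the normalized left Perron vector of
$$
T_i(y)+2\mathbf I+\frac{\delta}{A_i}\mathbf 1\mathbf 1^\top,
$$
where $A_i$ is the number of actions of player $i$. The eigenvector equation gives
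$$
\|x_iT_i(y)-\theta_ix_i\|_1\le2\delta,\qquad\text{where }\theta_i=x_iT_i(y)\mathbf 1\in[-1,1].
$$
For $i\notin P$ we have $\theta_i=0$.

The matrix above has entries in $[\delta/A,4]$. A matrix with entries in $[\alpha,\beta]$ contracts Hilbert's projective metric by the factor $(\beta-\alpha)/(\beta+\alpha)$ [Birkhoff, 1957]. So power iteration converges in polynomial time. Also, changing the entries by at most $\rho$ moves the image of any vector by at most $2\rho A/\delta$ in that metric. It therefore moves the Perron vector by $O(\rho A^2/\delta^2)$, both in that metric and in $\ell_1$.

It follows that $y\mapsto(U_i(x(y)))_{i\in P}$ is a self-map of $[0,1]^P$ with Lipschitz constant $\mathrm{poly}(n,A,1/\delta)$. By Brouwer's theorem, searching a grid of $(nA/\delta)^{O(|P|)}$ points finds $y$ with $|U_i(x(y))-y_i|\le\delta$ for all $i\in P$. Take $x=x(y)$.

On the left of (5), replacing $v_i$ by $y_i$ changes each player's term by at most $\delta$. After this replacement, her term is at most $\theta_i(U_i(x)-y_i)+2\delta\le3\delta$. This proves (5), with $n\delta$ to spare for numerical error.

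Now play $K$ rounds. For each $v$, choose $T^v$ by online gradient ascent with the linear rewards $h_v(y^\tau)\Phi(x^\tau,v,\cdot)$, where $(y^\tau,x^\tau)$ is the response (5) in round $\tau$. Each learner has regret $\mathrm{poly}(n,A)\sqrt K$ [Zinkevich, 2003]. For a suitable $K=\mathrm{poly}(n,A,|\mathcal G|,1/\delta)$,
$$
\sum_v\max_T\sum_\tau h_v(y^\tau)\Phi(x^\tau,v,T)\le6n\delta K .
$$
The weights $W_v=\sum_\tau h_v(y^\tau)$ sum to $K$. So some $v$ with $W_v>0$ has its term at most $6n\delta W_v$. For the mixture $\mu=W_v^{-1}\sum_\tau h_v(y^\tau)x^\tau$, expression (4) is at most $6n\delta\le\eta/2$. All its summands are nonnegative, so $\mu$ is an $\eta$-CE. Moreover $|\mathbb EU_i-v_i|\le\eta/2$ for $i\in P$, and the triangle inequality finishes the proof. $\square$

*Proof of Lemma 5.2.* On the event that $i$ is not overridden, her best response to her signal is a function of her intended action. Its contribution to $\mathbb E[\zeta_u-\xi_u]$ equals the benefit of that deviation in the auxiliary game, which is at most $\eta$. She is overridden with probability at most $1/J$. Hence $\mathbb E[\zeta_u-\xi_u]\le\eta+1/J\le2\gamma$.

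For the second bound, let $u$ have context $c$ and stage $t$. We prove by backward induction that
$$
\mathbb E|F(u)|\le\gamma+(H-t)\eta\qquad\text{whenever $c$ is large or $i\in P(c)$.}
$$
An active player always meets one of these two conditions. At stage $H$ we have $F=0$. Before stage $H$,
$$
F(u)=\sum_{w}d(w\mid u)\bigl(Y(w)-V(c_w)\bigr),
$$
where $w$ ranges over the children of $u$ and $c_w$ is the context of $w$. The differences $Y(w)-V(c_w)$ are centered, mutually independent, and independent of the weights.

Suppose $c$ is large. Condition on her signal, the intended actions and the identity of the overridden group. At least $m-1$ coordinates of the broadcast are still independent and uniform. Hence $d(w\mid u)\le2^{1-m}\le\gamma^2$, and $\mathbb EF(u)^2\le\gamma^2$.

Suppose instead that $i\in P(c)$. She is then protected at every child $w$, and is not overridden there. Proposition 5.1 gives $\mathbb E|\xi_w|\le\eta$. By (1), $\mathbb E|F(u)|\le\eta+\max_w\mathbb E|F(w)|$, which completes the induction. $\square$

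### A.3 Proofs from Section 6

*Proof of Lemma 6.2.* Put
$$
f_i=\mathbb E[a_id_i\mid b],\qquad f_i'=\mathbb E[(1-a_i)d_i\mid b],
$$
so that $D_i=f_i+f_i'$. Write $y^+$ and $y^-$ for the positive and negative parts of $y$. No deviation increases the expectation of (2) by more than $\epsilon'=4\epsilon$.

First let player $i$ keep her report and observe $b$. She can play $0$ whenever $f_i<0$, and obey otherwise. Alternatively, she can play $1$ whenever $f_i'>0$. Since $p\ge1/2$, these two deviations give
$$
\mathbb Ef_i^-\le2\epsilon',\qquad \mathbb E(f'_i)^+\le2\epsilon' .
$$

Next let her change only her report. The other players' second-stage actions do not react, because their policies are Markov. Reporting $0$ whenever she is recommended $(b_i,a_i)=(1,0)$ gives
$$
\mathbb E[b_i(1-x_i)]\le2n_0\epsilon'/\delta .
$$
Always reporting $1$ gives $\mathbb E[(1-b_i)(f_i-\delta)]\le2n_0\epsilon'$. Combined with the bound on $f_i^-$, this yields
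$$
\mathbb E[(1-b_i)f_i^+]\le\delta+2n_0\epsilon'+2\epsilon' .
$$

Therefore the nonnegative variable
$$
W=\sum_i\Bigl(f_i^-+(f_i')^++b_i(1-x_i)+(1-b_i)f_i^+\Bigr)
$$
has expectation at most $n_0(\delta+10n_0\epsilon'/\delta)=2n_0\delta=\gamma/3$. By Markov's inequality, $W\le\gamma$ with probability at least $2/3$. Assume this event.

Item 1 is immediate. If $b_i=0$, then $D_i=f_i+f_i'\le2\gamma$, which is item 2. Since $d_i\ge-1$, we have $D_i\ge-\gamma-(1-x_i)$, which gives item 3. For item 4, item 1 gives $x_j\ge1-\gamma$, so
$$
-\gamma\le f_i=\mathbb E\bigl[a_i\bigl(1-a_j-\tfrac1{10}\bigr)\mid b\bigr]\le\gamma-\frac{x_i}{10}.
$$
Hence $x_i\le20\gamma=1/20$. $\square$

*Proof of Proposition 6.3.* Let $\pi=(\pi^b)_b$ list one continuation profile from the support of each $\rho_b$. Let $v_i^b$ be player $i$'s first-stage reward at $b$, plus her expected continuation payoff under $\rho_b$ given $\pi_i^b$.

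The mediator draws a pair $(a,\pi)$. It recommends $a_i$ to player $i$, followed by the continuation policies $\theta_i(a_i)=(\pi_i^b)_{b:\,b_i=a_i}$. After any other first action of hers, it recommends a fixed default.

Call a law of $(a,\pi)$ *admissible* if it has two properties:

- Given $a$, the profile $\pi^a$ has law $\rho_a$.
- Given $a$ and $(\pi_i^b)_b$, the profile $\pi_{-i}^b$ has law $\rho_b(\cdot\mid\pi_i^b)$, for each $i$ and each $b$ with $b_{-i}=a_{-i}$.

These conditions are linear, so the admissible laws form a compact convex set. Under an admissible law, obedience earns $v_i^a$ in conditional expectation. Playing $b_i$ and continuing in any way earns at most $v_i^{(b_i,a_{-i})}$, because each $\rho_b$ is an NFCE. It therefore suffices to find an admissible law with
$$
\mathbb E\Bigl[\mathbf 1\{a_i=\alpha,\ \theta_i(\alpha)=\theta\}\bigl(v_i^{(\beta,a_{-i})}-v_i^a\bigr)\Bigr]\le0
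\quad\text{for all } i,\ \theta,\ \alpha\ne\beta. \tag{6}
$$
By the minimax theorem and continuity, it is enough to make the weighted sum of the left sides vanish for each choice of positive weights $\kappa_i(\alpha,\theta,\beta)$.

Given $\pi$, consider the chain on player $i$'s first-stage actions that jumps from $\alpha$ to $\beta$ at rate $\kappa_i(\alpha,\theta_i(\alpha),\beta)$. By the Markov chain tree theorem, it has the following stationary measure: $w_i(\alpha)$ is the sum, over spanning trees directed toward $\alpha$, of the product of the rates on the tree. No edge of such a tree leaves $\alpha$, so $w_i(\alpha)$ does not depend on $\theta_i(\alpha)$.

Take the law of $(a,\pi)$ proportional to
$$
\prod_b\rho_b(\pi^b)\prod_jw_j(a_j).
$$
The second product does not involve $\pi_j^b$ whenever $b_j=a_j$, so this law is admissible. For fixed $i$, $\pi$ and $a_{-i}$, stationarity gives
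$$
\sum_{\alpha\ne\beta}w_i(\alpha)\,\kappa_i(\alpha,\theta_i(\alpha),\beta)\,\bigl(v_i^{(\beta,a_{-i})}-v_i^{(\alpha,a_{-i})}\bigr)=0 .
$$
Summing over $i$, $\pi$ and $a_{-i}$ with the remaining factors of the law shows that the weighted sum in (6) vanishes. $\square$
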